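\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\Vz}{\mathbb V_{\chi=0}}
\newcommand{\vacu}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}

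\begin{document}
\pagestyle{plain}

\title{Chiral Differential Operators on the Flag Manifold and Current Algebra Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomorphism $H^\bullet(G/B,\cD^{ch}_{G/B})\cong H^\bullet(\fn,\CC)\otimes\Vz$ stated by Arakawa and Malikov holds for $sl_2$ and fails for every other simple Lie algebra. We give a short proof of the corrected theorem, in which $H^\bullet(\fn,\CC)$ is replaced by the exterior algebra $\Lambda^\bullet\fn$, with derivation given by a principal nilpotent. We then confirm the failure by an elementary calculation in conformal weight 2.
\end{abstract}

\maketitle

\section{Introduction}

The flag manifold $G/B$ of a simple complex Lie group carries a sheaf of vertex algebras $\cD^{ch}_{G/B}$, its algebra of chiral differential operators (CDO), \cite{MSV,GMS}. The cohomology of this sheaf is again a vertex algebra. By the work of Frenkel and Gaitsgory \cite{FG1,FG2} it factors as $\Sing\otimes\Vz$, where $\Vz$ is the simple graded affine vertex algebra at the critical level and $\Sing$ is the subalgebra of singular vectors. The problem is to find $\Sing$.

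For the projective line the cohomology was computed in \cite{MSV}. For general $G$, the main theorem of Arakawa and Malikov \cite[Theorem 2.5.1]{AM2} asserts that $\Sing$ is the commutative vertex algebra $H^\bullet(\fn,\CC)$, for some derivation of the latter, and that this derivation vanishes for $sl_2$ and $sl_3$. Here $\fn$ is the nilradical of $\operatorname{Lie}B$.

{\em That theorem cannot be proved as stated, because it is false whenever the rank $r$ of $G$ is at least $2$.} The space $H^1(G/B,\Omega^1)$ supplies $r$ singular vectors of cohomological degree 1, and their derivatives supply $r-1$ more, whereas $\dim H^1(\fn,\CC)=r$. In particular the derivation is nonzero for $sl_3$. The same count contradicts the multiplicity formula of \cite[Theorem 1.1(2)]{AM1}, on which \cite{AM2} relies. It is carried out in sect.~\ref{weight-two}, which can be read right after sect.~\ref{cdo}.

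What we prove instead, for every $G$, is a vertex algebra isomorphism
\[
H^\bullet(G/B,\cD^{ch}_{G/B})\cong\Lambda^\bullet\fn\otimes\Vz,
\]
where the derivation of $\Lambda^\bullet\fn$ is the adjoint action of a principal nilpotent; see Theorem~\ref{main}. This retains the commutativity of $\Sing$ and its identification with the center, gives the theorem of \cite{AM2} in the one case where it holds, and determines the derivation, which \cite{AM2} left open.

The proof computes the cohomology of $\fg[t]$ with coefficients in the CDO in two ways. Shapiro's lemma and a look at weights show that it is an exterior algebra. A dimension count then exhibits $\Sing$ as a quotient of this algebra by some of its generators. We use no semi-infinite cohomology, no BGG or Cousin resolution, no Zhu functor, and not the main theorem of \cite{AM1}. We do use two substantial results on the critical level, neither of which involves the flag manifold: the semisimplicity theorem of Frenkel and Gaitsgory, also needed in \cite{AM2}, and the computation of the self-extensions of the vacuum module by Frenkel and Teleman \cite{FT}. The idea of applying Shapiro's lemma to functions on arcs comes from the Feigin--Frenkel construction of Wakimoto modules, see \cite[sect.~3]{F}. The dimension count is a variant of Zeeman's comparison argument \cite{Z}.

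\section{The cohomology vertex algebra}

\subsection{Products on cohomology}
\label{products}
Our vertex algebras are superalgebras graded by conformal weight. The weight is written as a subscript and the cohomological degree as a superscript. The translation operator is $Ta=a_{(-2)}\vacu$. A vertex algebra is commutative if all its products $_{(n)}$, $n\geq0$, vanish. It then amounts to a supercommutative algebra, with product $_{(-1)}$, and a derivation $T$.

Let $\cV$ be a sheaf of differential graded vertex algebras on a variety $X$, with terms acyclic on affine open sets. Its hypercohomology $H^\bullet(X,\cV)$ is computed by the \v Cech complex of a finite affine cover, and each $_{(n)}$ extends to this complex as a cup product:
\[
(f_{(n)}g)(i_0,\dots,i_{p+q})=\pm f(i_0,\dots,i_p)_{(n)}g(i_p,\dots,i_{p+q}),
\]
with the Koszul sign. The Borcherds identity is a finite sum in each weight, so it passes to cohomology by the usual associativity and graded commutativity of cup products. The result is the vertex algebra structure on $H^\bullet(X,\cV)$ considered in \cite{AM2}. It is functorial in $\cV$.

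\subsection{The CDO over the flag manifold}
\label{cdo}
Let $G$ be simple and simply connected, with Lie algebra $\fg$, rank $r$ and exponents $d_1,\dots,d_r$. Let $\fb=\fh\oplus\fn$ be the Lie algebra of $B$, the roots of $\fn$ being positive. Put $X=G/B$, with base point $o$.

Let $\VV$ be the universal affine vertex algebra of $\fg$ at the critical level. Its center $\fz$ is the polynomial algebra on elements $T^nS_i$, $n\geq0$, $1\leq i\leq r$, where $S_i$ has weight $d_i+1$, \cite{FF}. Let $\fz_+$ be the augmentation ideal and $\Vz=\VV/\fz_+\VV$.

We recall the standard description of $\cD=\cD^{ch}_X=\bigoplus_{m\geq0}\cD_m$, \cite{MSV,GMS}. In local coordinates $x_i$ it is a $\beta\gamma$-system, with underlying sheaf
\[
\cO_X[x_{i,-n},\partial_{i,-n};\ n\geq1],
\]
where $x_{i,-n}$ and $\partial_{i,-n}$ have weight $n$. The filtration by degree in the $\partial$'s is globally defined. The associated graded sheaf $\bigoplus_{k\geq0}\cS^k$ is the vertex Poisson algebra of functions on the arc space of $T^*X$, pushed forward to $X$. Each $\cS^k_m$ is a $G$-equivariant vector bundle, equal to zero if $k>m$. The lowest term
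\[
\cJ=\cS^0\subset\cD
\]
is the commutative vertex algebra of functions on the arc space of $X$.

There is a morphism of graded vertex algebras $\Vz\to\Gamma(X,\cD)$ which sends $a\in\fg$ to a section whose symbol is the vector field defined by $a$. Hence the action $at^n\mapsto a_{(n)}$ of $\fg[t]$ on $\cD$ preserves the filtration and induces the natural action on functions on arcs.

The filtration shows that $\cD_m$ is acyclic on affine open sets and that $H^q(X,\cD_m)$ is finite dimensional. Therefore the action of $\fg[t]$ on $H^q(X,\cD)$ integrates to $G[[t]]$. Set
\[
\Sing=H^\bullet(X,\cD)^{\fg[t]}.
\]
This is the commutant of $\Vz$, hence a vertex subalgebra.

\subsection{Cohomology of the current algebra}
\label{current}
For a Lie algebra $\fa$ write $\fa_+=t\fa[t]$. All duals are graded duals, with $(\fa t^n)^*$ in weight $n$. For a graded $\fg[t]$-module $M$, or a sheaf of such, let
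\[
\cK(M)=C^\bullet(\fg[t],M)=\Lambda^\bullet(\fg[t]^*)\otimes M
\]
be the Chevalley--Eilenberg complex. Its differential preserves the weight.

The transpose of $d/dt$ makes $\Lambda^\bullet(\fg[t]^*)$ a commutative vertex algebra, so $\cK(\cD)$ is a tensor product of vertex algebras. If $\{J_a\}\subset\fg$ and $\{c^a\}\subset\fg^*$ are dual bases, its differential is
\[
d_0\otimes1+\sum_a\sum_{n\geq0}\frac{T^nc^a}{n!}\otimes J_{a(n)}
=d_0\otimes1+\Big(\sum_ac^a\otimes J_a\Big)_{(0)},
\]
where $d_0$ is the differential of $\cK(\CC)$. Both summands are derivations of all products: the first because $d_0$ commutes with $T$, the second because it is a zero mode. Thus $\cK(\cD)$ is a sheaf of differential graded vertex algebras, and $\cK(\cJ)$ is a commutative subalgebra of it.

These are the two results on the critical level that we quote.

\smallskip
\noindent{\bf (FG)} {\em $\VV$ is free over $\fz$. The module $\Vz$ is simple, and every $G[[t]]$-integrable $\Vz$-module is a direct sum of copies of it.} See \cite{FG1} and \cite[sect.~1.4, 2.1]{FG2}.

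\smallskip
\noindent{\bf (FT)} {\em $H^\bullet(\fg[t],\fg;\VV)$ is isomorphic, as a bigraded $\fz$-module, to the algebra of differential forms $\Omega^\bullet_\fz$. Here $dz$ has degree $1$ and the same weight as $z$.} See \cite{FT}.

\smallskip
By (FG), $\Vz^{\fg[t]}=\CC\vacu$, and $s\otimes v\mapsto v_{(-1)}s$ is a bijection
\begin{equation}
\label{factor}
\Sing\otimes\Vz\iso H^\bullet(X,\cD).
\end{equation}
It is a vertex algebra isomorphism because the two factors commute. From (FT) we need only some dimensions.

\begin{lem}
\label{base}
Let $R^\bullet=H^\bullet(\fg[t],\Vz)$. As a bigraded vector space,
\[
R^\bullet\cong H^\bullet(\fg,\CC)\otimes\Lambda^\bullet R^1,\qquad\text{and}\qquad\dim R^1_m=\#\{i:d_i<m\}.
\]
\end{lem}

{\em Proof.} Pass from $\VV$ to $\Vz$ by factoring out the generators of $\fz$ one at a time; only finitely many affect a given weight. They form a regular sequence on $\VV$ by (FG), and on $H^\bullet(\fg[t],\fg;\VV)$ by (FT). The long exact sequences therefore give
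\[
H^\bullet(\fg[t],\fg;\Vz)\cong\Omega^\bullet_\fz/\fz_+\Omega^\bullet_\fz=\Lambda^\bullet(\fz_+/\fz_+^2).
\]
By the Hochschild--Serre factorization, absolute cohomology is relative cohomology tensored with $H^\bullet(\fg,\CC)$. Finally, $H^1(\fg,\CC)=0$. $\Box$

\subsection{The main result}
Let $e\in\fn$ be the sum of the simple root vectors. The derivation $T=\ad e$ makes $\Lambda^\bullet\fn$ a commutative vertex algebra. We give a root vector degree 1 and conformal weight equal to the height of its root.

\begin{thm}
\label{main}
(i) $\Sing$ is isomorphic to $\Lambda^\bullet\fn$ as a bigraded vertex algebra. In particular, it is commutative.

(ii) There is an isomorphism of bigraded vertex algebras
\[
\Lambda^\bullet\fn\otimes\Vz\iso H^\bullet(G/B,\cD^{ch}_{G/B}).
\]

(iii) If $\fg=sl_2$, then $\Sing$ is $H^\bullet(\fn,\CC)$ with the zero derivation. If $r\geq2$, then no derivation of $H^\bullet(\fn,\CC)$ makes $H^\bullet(\fn,\CC)\otimes\Vz$ isomorphic to $H^\bullet(G/B,\cD^{ch}_{G/B})$, even if gradings are disregarded.
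\end{thm}

\begin{cor}
\label{center}
The center of $H^\bullet(G/B,\cD^{ch}_{G/B})$ is $\Sing$, an exterior algebra on $\dim G/B$ generators.
\end{cor}

{\em Proof of Corollary~\ref{center}.} If $Z$ is a commutative vertex algebra, then $Z\otimes\vacu$ is central in $Z\otimes\Vz$. Conversely, a central element is $\fg[t]$-invariant, so it lies in $Z\otimes\vacu$. Now use assertion (i) and (\ref{factor}). $\Box$

\bigskip

{\em Proof of Theorem~\ref{main}.}

{\em Proof of assertion (i).} Put $\HH^\bullet=H^\bullet(X,\cK(\cD))$.

{\bf A.} We first compute $\HH$ from the fiber over $o$.

\begin{lem}
\label{total}
The vertex algebra $\HH$ is commutative, and as a bigraded algebra
\[
\HH\cong H^\bullet(\fg,\CC)\otimes\Lambda^\bullet(\fh_+^*).
\]
The first factor is represented by cocycles in $\Lambda^\bullet\fg^*\otimes\vacu$. The $\CC[T]$-module $\HH^1=\fh_+^*$ is generated by its component of weight $1$.
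\end{lem}

{\em Proof of Lemma~\ref{total}.} In each conformal weight the complexes below are bounded, the filtrations are finite and the $B$-modules are finite dimensional.

For a $B$-module $M$ let $\cL(M)$ be the sheaf of sections of $G\times^BM$. Call $M$ {\em negative} if each of its $\fh$-weights is a nonempty sum of negative roots. For such $M$, Bott's formula \cite{Bott}
\[
H^q(X,\cL(M))^G=H^q(\fn,M)^\fh
\]
gives zero, since $\Lambda^\bullet\fn^*\otimes M$ has no zero weight. A finite dimensional $\fg$-module without invariants has no cohomology. Hence
\begin{equation}
\label{vanish}
H^\bullet\big(X,C^\bullet(\fg,\cL(M^\bullet))\big)=0\quad\text{for any complex $M^\bullet$ of negative modules.}
\end{equation}

Since $\fg[t]=\fg\ltimes\fg_+$, the complex $\cK(\cS^k)$ is the total complex of $C^\bullet(\fg,C^\bullet(\fg_+,\cS^k))$. The action of $\fg_+$ on $\cS^k$ is $\cO_X$-linear, so $C^\bullet(\fg_+,\cS^k)$ is obtained by applying $\cL$ to its fiber at $o$.

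Let $G_+\subset G[[t]]$ and $B_+\subset B[[t]]$ be the kernels of evaluation at $t=0$. The arcs in $T^*X=G\times^B\fn$ that start over $o$ form the scheme $G_+\times^{B_+}\fn[[t]]$. So the fiber of $\cS^k$ at $o$ is the graded $\fg_+$-module coinduced from the $\fb_+$-module $M_k$ of homogeneous polynomials of degree $k$ on $\fn[[t]]$. By Shapiro's lemma, restricting cochains to $\fb_+$ and functions to $\fn[[t]]$ is a quasi-isomorphism. This map commutes with $B$, so it defines a $G$-equivariant quasi-isomorphism
\begin{equation}
\label{shapiro}
C^\bullet(\fg_+,\cS^k)\rightarrow\cL\big(C^\bullet(\fb_+,M_k)\big).
\end{equation}

If $k>0$, then $\Lambda^\bullet(\fb_+^*)\otimes M_k$ is negative, and $H^\bullet(X,\cK(\cS^k))=0$ by (\ref{vanish}). The inclusion $\cJ\subset\cD$ therefore induces a vertex algebra isomorphism $H^\bullet(X,\cK(\cJ))\iso\HH$. In particular, $\HH$ is commutative.

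If $k=0$, then $M_0=\CC$ and (\ref{shapiro}) is multiplicative. The projection $\fb_+\to\fb_+/\fn_+=\fh_+$ embeds $\Lambda^\bullet(\fh_+^*)$, with zero differential and trivial $B$-action, in $C^\bullet(\fb_+,\CC)$. The cokernel is negative. We obtain morphisms of sheaves of differential graded algebras
\begin{equation}
\label{zigzag}
\cK(\cJ)\rightarrow C^\bullet\big(\fg,\cL(C^\bullet(\fb_+,\CC))\big)\leftarrow C^\bullet(\fg,\cO_X)\otimes\Lambda^\bullet(\fh_+^*),
\end{equation}
both of which are isomorphisms on hypercohomology. As $H^\bullet(X,\cO_X)=\CC$, this gives the stated description of the algebra $\HH$.

To find $T$, restrict cochains to $\fh[t]$ and evaluate at the constant arc $o$. This maps the three complexes in (\ref{zigzag}), compatibly, to the skyscraper sheaf $\Lambda^\bullet(\fh[t]^*)$ at $o$ with zero differential. The map from the left-hand complex commutes with $T$, because $T\cJ$ vanishes on constant arcs. The map from the right-hand complex induces the inclusion $\fh_+^*\subset\fh[t]^*$ on the first hypercohomology. So $T$ acts on $\HH^1=\fh_+^*$ as the transpose of $d/dt$, which maps $(\fh t^n)^*$ onto $(\fh t^{n+1})^*$. $\Box$

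\medskip

{\bf B.} Next, filter the \v Cech complex of $\cK(\cD)$ by letting $F^p$ consist of the cochains of degree at least $p$ in $\Lambda^\bullet(\fg[t]^*)$. The induced filtration of $\HH$ is multiplicative. By (\ref{factor}), the spectral sequence reads
\[
E_2^{p,q}=H^p(\fg[t],H^q(X,\cD))=R^p\otimes\Sing^q\ \Longrightarrow\ \HH^{p+q},
\]
and $E_2$ is finite dimensional in each weight. The edge map
\[
\epsilon:\HH^n\rightarrow E_2^{0,n}=\Sing^n
\]
has kernel $F^1\HH^n$. It is induced by the projection $\cK(\cD)\to\cD$, so it is a vertex algebra morphism.

From $\HH^0=\CC$ we get $\Sing^0=\CC$. Consequently
\[
P:=F^1\HH^1=E_2^{1,0}\cong R^1.
\]
Choose a graded complement $Q$ to $P$ in $\HH^1=\fh_+^*$. By Lemma~\ref{total},
\[
\HH=A\otimes\Lambda^\bullet Q,\qquad\text{where }A=H^\bullet(\fg,\CC)\otimes\Lambda^\bullet P.
\]
We have $A^p\subset F^p\HH^p$, since this holds for $H^\bullet(\fg,\CC)$ and for $P$. By Lemma~\ref{base}, $A$ and $R$ have the same bigraded dimensions.

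We claim that $\epsilon:\Lambda^nQ\to\Sing^n$ is bijective for all $n$. This is true for $n=0$; assume it in degrees less than $n$. The rows $q<n$ of $E_\infty$ are the graded pieces of the subspace
\[
Y=\bigoplus_kF^{k-n+1}\HH^k\subset\HH.
\]
Since $A^p\cdot\Lambda^qQ\subset F^p\HH^{p+q}$, this subspace contains $A\otimes\Lambda^{<n}Q$. Thus, in each weight,
\[
\dim(A\otimes\Lambda^{<n}Q)\leq\dim Y=\sum_{q<n}\dim E_\infty^{\bullet,q}\leq\sum_{q<n}\dim E_2^{\bullet,q}=\dim(R\otimes\Sing^{<n}).
\]
The two ends agree by the inductive assumption, so both inequalities are equalities.

The second equality says that no nonzero differential, from $E_2$ on, ends in a row $q<n$. Hence all differentials leaving $E_2^{0,n}$ vanish, and $\epsilon:\HH^n\to\Sing^n$ is onto. The first equality says that $Y=A\otimes\Lambda^{<n}Q$. In degree $n$ this means that $\ker\epsilon=F^1\HH^n$ is a complement to $\Lambda^nQ$. The claim follows.

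\medskip

{\bf C.} By step B, $\Sing$ is a quotient of the commutative vertex algebra $\HH$, and as an algebra it is the exterior algebra on $\Sing^1=\fh_+^*/P$. By Lemmas~\ref{total} and~\ref{base}, the $\CC[T]$-module $\Sing^1$ is generated in weight 1, and
\[
\dim\Sing^1_m=r-\#\{i:d_i<m\}=\#\{i:d_i\geq m\},\qquad m\geq1.
\]
It is therefore a sum of Jordan strings that begin in weight 1 and have lengths $d_1,\dots,d_r$. Under a principal $sl_2$ containing $e$, the algebra $\fg$ is a sum of irreducibles of dimensions $2d_i+1$, \cite{Ko}. So $(\fn,\ad e)$, graded by height, is a sum of the same strings. An isomorphism $\fn\cong\Sing^1$ of graded $\CC[T]$-modules extends to the exterior algebras, which proves (i).

\medskip

{\em Proof of assertion (ii).} Substitute (i) in (\ref{factor}).

\medskip

{\em Proof of assertion (iii).} For $sl_2$ we have $\fn=\CC e$, so $\ad e$ is zero on $\fn$ and $\Lambda^\bullet\fn\cong H^\bullet(\fn,\CC)$. If $r\geq2$, then $\fn$ is not abelian, the differential of $C^\bullet(\fn,\CC)$ is nonzero, and $\dim H^\bullet(\fn,\CC)<\dim\Lambda^\bullet\fn$. By the proof of Corollary~\ref{center}, the two vertex algebras in question have centers of different dimensions. $\Box$

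\section{A direct calculation in conformal weight 2}
\label{weight-two}

Since Theorem~\ref{main}(iii) contradicts the literature, we verify the discrepancy once more, using neither (FG) nor (FT).

\subsection{The components of low weight}
The description in sect.~\ref{cdo} gives $\cD_0=\cO_X$, $\cJ_1=\Omega^1_X$ and $\fg$-equivariant exact sequences
\begin{gather}
0\rightarrow\Omega^1_X\rightarrow\cD_1\rightarrow\cT_X\rightarrow0,\label{one}\\
0\rightarrow S^2\Omega^1_X\rightarrow\cJ_2\stackrel{\sigma}{\rightarrow}\Omega^1_X\rightarrow0.\nonumber
\end{gather}
Here $\sigma(f\,T^2x_i)=f\,dx_i$ and $\sigma(f\,Tx_i\,Tx_j)=0$. Since $T(f\,Tx_i)=f\,T^2x_i+Tf\,Tx_i$,
\begin{equation}
\label{split}
\sigma\circ T=\mathrm{id}\quad\text{on }\cJ_1.
\end{equation}

The quotient $\cD_2/\cJ_2$ has a $\fg$-stable filtration with graded pieces $\Omega^1_X\otimes\cT_X$, $\cT_X$ and $S^2\cT_X$. They are spanned locally by the $x_{i,-1}\partial_{j,-1}$, the $\partial_{j,-2}$ and the $\partial_{i,-1}\partial_{j,-1}$ respectively.

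\begin{lem}
\label{invariants}
$H^0(X,\cT_X)^\fg=0$ and $\dim H^0(X,\cD_2/\cJ_2)^\fg\leq1$.
\end{lem}

{\em Proof.} Invariant sections of an equivariant bundle are $B$-invariant vectors in its fiber at $o$. The fibers $\fg/\fb$ and $S^2(\fg/\fb)$ have no zero weight. Invariant sections of $\Omega^1_X\otimes\cT_X$ are $B$-endomorphisms of $(\fg/\fb)^*=\fn$. Such an endomorphism acts by a scalar on each root space. These scalars coincide, because the $B$-submodule generated by any root vector contains the highest root vector. $\Box$

\subsection{Derivatives of Chern classes}

\begin{thm}
\label{counter}
The $r$-dimensional space $H^1(X,\Omega^1_X)$ embeds in $\Sing^1_1$, and the restriction of $T$ to it has rank at least $r-1$. Consequently, if $r\geq2$, then $T\neq0$ on $\Sing$ and
\[
\dim\Sing^1\geq2r-1>r=\dim H^1(\fn,\CC).
\]
\end{thm}

{\em Proof.} All cohomology groups below are finite dimensional $\fg$-modules, so taking invariants is exact. The module $H^1(X,\Omega^1_X)=H^2(X,\CC)$ is trivial of dimension $r$. By (\ref{one}) and Lemma~\ref{invariants} it embeds in $H^1(X,\cD_1)$. Its image is killed by $t\fg[t]$, because this algebra lowers the weight and $H^1(X,\cD_0)=H^1(X,\cO_X)=0$. So the image lies in $\Sing^1_1$.

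On this image $T$ is the composition
\[
H^1(X,\cJ_1)\stackrel{T}{\rightarrow}H^1(X,\cJ_2)^\fg\rightarrow H^1(X,\cD_2).
\]
The first arrow is injective by (\ref{split}). The kernel of the second is a quotient of $H^0(X,\cD_2/\cJ_2)^\fg$, so it has dimension at most 1. Since $\Sing$ is stable under $T$, we get $\dim\Sing^1_2\geq r-1$. $\Box$

\begin{rem}
Theorem~\ref{main} gives $\dim\Sing^1_2=\#\{i:d_i\geq2\}=r-1$, so the bound is attained. The one relation is known in physics: the derivative of the class $c_1(X)$ is the coboundary of the locally defined stress tensor, see Witten \cite{W} and Tan and Yagi \cite[sect.~3]{TY}. On the projective line $c_1(X)$ spans $H^1(X,\Omega^1_X)$, which explains why the derivation vanishes there.
\end{rem}

\begin{rem}
The argument of \cite{AM2} breaks in two places. First, it starts from \cite[Theorem 1.1(2)]{AM1}, according to which $\dim\Sing^i$ is the number of Weyl group elements of length $i$. Theorem~\ref{counter} refutes this for $i=1$ and $r\geq2$; we have not traced the error within \cite{AM1}. The Euler character does not detect the difference, since $\Lambda^\bullet\fn^*$ and its cohomology have the same graded Euler characteristic.

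Second, the map asserted to be an isomorphism in \cite[Lemma 2.5.3]{AM2} sends the class of a cocycle $\omega\in\Lambda^\bullet\fn^*$ to the class of $\omega\otimes\vacu$. It thus factors through the Drinfeld--Sokolov cohomology of $\Vz$. By the result of Frenkel and Gaitsgory quoted there, that cohomology is concentrated in degree 0, so the map vanishes in positive degrees.

The bosonization in \cite[sect.~3]{AM2} concerns only $sl_2$ and is not affected by either point.
\end{rem}

\end{document}
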